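\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\g{\mathfrak g}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\ds{d^{\#}}

\title{The covariant Poincar\'e lemma with antifields and the local BRST cohomology of Yang-Mills theory for arbitrary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covariant Poincar\'e lemma of Barkallil, Barnich and Schomblond holds for every Lie algebra, but concerns only the gauge part of the BRST differential. It is extended here to the full BRST differential of pure Yang-Mills theory, for every finite dimensional Lie (super)algebra, every spacetime dimension $n\geq3$ and every form degree. This reduces the general solution of the Wess-Zumino consistency condition with antifields to Lie algebra cohomology and to data of the free Maxwell field. No conserved current of the interacting theory is left undetermined. In form degrees up to $n-2$, the lemma is also proved with matter fields and higher order interactions. As an application, the antifield dependent counterterms and candidate anomalies are classified for $iso(3)$ and $iso(2,1)$.
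\end{abstract}

\section{Introduction}

The conservation laws, counterterms and candidate anomalies of a gauge theory are classified by the local BRST cohomology $H^{g,n}(s|d)$ in ghost numbers $g=-1,0,1$. For Yang-Mills theories with a reductive Lie algebra, the structure of these groups was found by Barnich, Brandt and Henneaux \cite{BBH95,BBH00}. Barnich and Boulanger \cite{BB} completed the case of free abelian factors. These results are stated in terms of a basis of gauge invariant conserved currents, which has to be found separately. For pure Yang-Mills theory in four dimensions with a semisimple algebra, symmetries and currents were classified in \cite{Torre,Poh,Anco}.

Yang-Mills theories also exist for non reductive algebras \cite{Tse}. As a step towards their cohomology, Barkallil, Barnich and Schomblond \cite{BBS} removed the reductivity assumption from the covariant Poincar\'e lemma of \cite{BDK,DHTV}. Their theorem states that
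\begin{equation}\label{old}
H^p(\ds,H(\gamma))\simeq H^p(\gamma,\mathcal B),\qquad 0\leq p<n .
\end{equation}
Here $\gamma$ is the gauge part of $s$, $\ds$ is induced by $d$, and $\mathcal B$ is the small algebra generated by $A,C,dA,dC$. The antifields, and hence the field equations, do not enter \eqref{old}. A footnote of \cite{BB} suggests that reductivity could also be relaxed in their presence, but this does not seem to have been carried out.

Our main result, theorem \ref{t1}, computes $H^p(\ds,H(s))$ for $0\leq p\leq n$ and an arbitrary Lie algebra $\g$. It includes form degree $n-1$, where the conserved currents appear. The whole effect of the interaction turns out to be governed by one map, $\kappa:H(\g,S^2\g^*)\to H(\g,\Lambda^3\g^*)$. Theorem \ref{t2} deduces $H^{g,n}(s|d)$ for all $g$.

As in \cite{BBS}, we expand according to the homogeneity in the fields. The lowest order involves the tensor powers of the module of on-shell linearized curvatures. This module and its tensor powers were used by Movshev \cite{Mov} and by Herscovich and Solotar \cite{HS} to compute the cohomology of the universal Yang-Mills algebra, and in particular its derivations. We treat them with the acyclicity lemma of Peskine and Szpiro \cite{PS}. A homotopy formula then shows that, for any $\g$, only the first order in the interaction can give an obstruction. This obstruction is computed by an algebraic version of the soft emission argument of Weinberg \cite{Wei}, and the outcome is a local analogue of the Coleman-Mandula theorem \cite{CM}.

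Section \ref{smatter} treats matter couplings in form degrees $p\leq n-2$. We do not classify the currents of such models. Section \ref{sapp} contains the applications.

\section{Generalities and conventions}

Spacetime is Minkowski space of dimension $n\geq3$, and $\g$ is a finite dimensional real Lie algebra. Let $\Omega$ be the algebra of forms with polynomial coefficients, and $\Omega_0$ that of forms with constant coefficients. The ghost $C$, the potential $A$ and the antifields $A^*,C^*$ are $\g$-valued forms of degrees $0,1,n-1,n$ and ghost numbers $1,0,-1,-2$. The algebra $\cA$ consists of the polynomials over $\Omega$ in their components and the derivatives of these.

Put $F=dA+\frac12[A,A]$, $D=d+[A,\cdot]$, $\tilde C=C+A$ and $\Phi=\star F+A^*+C^*$. With $\tilde s=s+d$, the BRST differential is defined by
\begin{equation}\label{defs}
\tilde s\tilde C+\tfrac12[\tilde C,\tilde C]=F,\qquad \tilde s\Phi+[\tilde C,\Phi]=0 .
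\end{equation}
It is nilpotent because $[F,\Phi]=[F,\star F]=0$. If $\g$ has a non degenerate invariant metric, $s$ is the Batalin-Vilkovisky differential of the Yang-Mills action. No metric is needed before section \ref{smatter}. Both $s$ and $d$ preserve the \emph{weight}, which is $-1$ for $x^\mu,dx^\mu$, $1$ for $\partial_\mu$, and $0,1,3,4$ for the components of $C,A,A^*,C^*$.

Write $k_\mu$ for $\partial_\mu$ and drop the Lie algebra index. With a suitable normalization of the components, the linear part of $s$ defines a complex $\cM$ of free $\R[k]$-modules,
\begin{equation}
s_0C^*=k^\mu A^*_\mu,\qquad s_0A^*_\mu=(\cE(k)A)_\mu,\qquad s_0A_\mu=k_\mu C,
\end{equation}
where $\cE(k)e=k^2e-(k\cdot e)k$. The polynomial vectors annihilated by $\cE(k)$ are the multiples of $k$, so $\cM$ is exact in negative ghost number. Its cohomology in ghost number $1$ is $\R C$. In ghost number $0$ it is the module $W$ generated by the linearized $F_{\mu\nu}$, subject to the Bianchi and Maxwell equations.

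Represent a basis of $W$, homogeneous in weight, by derivatives of the linearized curvature. Replacing these by covariant derivatives of $F$ assigns to each $w\in W$ a $\g$-valued function $\hat w$ with $s\hat w=[\hat w,C]$.

\begin{lemma}\label{lred}
The components of the $\hat w$ generate an algebra $R\simeq S(W\otimes\g^*)$, and $H(s,\cA)\simeq\Omega\otimes H(\g,R)$. The differential $\ds$ is induced by a derivation $\nabla$ that equals $d$ on $\Omega$ and satisfies $\nabla C=\nabla F=\nabla{\star F}=0$ and
\begin{equation}\label{nabla}
\nabla\hat w=dx^\mu\big(\widehat{k_\mu w}+\text{brackets}\big).
\end{equation}
Here ``brackets'' is a Lie polynomial in the hatted variables. It has no linear term and does not depend on $\g$.
\end{lemma}

\begin{proof}
Split $\cM=\R C\oplus W\oplus U\oplus s_0U$ compatibly with weight and ghost number. The undifferentiated $A_\mu$ and $A^*_\mu$ necessarily lie in $U$. Consider the variables $C,\hat w,u,su$, with $u\in U$. Each differs from its linear part by a Lie polynomial in variables of lower weight, or of equal weight and lower ghost number. The substitution is therefore inverted recursively by Lie polynomials.

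The pairs $u,su$ are contractible, so the projection $\pi$ that sets them to zero induces an isomorphism in cohomology. Put $\nabla=\pi d$. From $\pi A=\pi sA=\pi A^*=\pi sA^*=0$ and $DF=0$ one gets $\nabla C=\nabla F=\nabla{\star F}=0$. Finally, $\pi\partial_\mu\hat w$ is a Lie polynomial of ghost number $0$, so it does not contain $C$.
\end{proof}

From now on, \emph{homogeneity} in $H(s,\cA)$ means the degree in the $\hat w$.

\section{Brackets in Lie algebra cohomology}

We write a cochain with values in $\g^{*\otimes m}$ as $\theta(X_1,\dots,X_m)$. It is polynomial in $C$ and multilinear in the $X_i\in\g$. The differential is $\gamma C=-\frac12[C,C]$, $\gamma X_i=[X_i,C]$. For one more such variable $Y$, evaluation on the generators gives
\begin{equation}\label{hom}
\Big\{\gamma,Y^a\frac{\partial}{\partial C^a}\Big\}\theta=\sum_i\theta(X_1,\dots,[X_i,Y],\dots,X_m).
\end{equation}
Taking $Y=X_i=F$ shows that the operator $\tau=F^a\partial/\partial C^a$ of \cite{BBS} induces maps $\tau:H^q(\g,S^m\g^*)\to H^{q-1}(\g,S^{m+1}\g^*)$. For $m=2$, define
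\[
(\kappa\theta)(X,Y,Z)=\theta([X,Y],Z).
\]

\begin{lemma}\label{lbr}
Let $\theta$ be a cocycle. If $m=1$, then $\theta([X,Y])$ is exact. If $m=2$ and $\theta$ is antisymmetric, then $\kappa\theta$ is exact. If $m=2$ and $\theta$ is symmetric, then the class of $\kappa\theta$ is totally antisymmetric.
\end{lemma}

\begin{proof}
The case $m=1$ is \eqref{hom}. Suppose that $\theta(X,Z)=\pm\theta(Z,X)$. By \eqref{hom}, the class of $\kappa\theta$ is multiplied by $\mp1$ under $X\leftrightarrow Z$. It changes sign under $X\leftrightarrow Y$. If it is non zero, it thus spans a one dimensional representation of the permutation group $\mathfrak S_3$, in which all transpositions act by the same sign.
\end{proof}

From now on, $\ker\kappa$ and $\operatorname{im}\kappa$ refer to the resulting map
\[
\kappa:H(\g,S^2\g^*)\longrightarrow H(\g,\Lambda^3\g^*).
\]
In ghost number $0$ this is Koszul's map on invariant bilinear forms. The coboundaries of lemma \ref{lbr} remain coboundaries when Lie polynomials in the $\hat w$ are substituted for $X,Y,Z$.

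\section{Covariant Poincar\'e lemma with antifields}

\subsection{Formulation}

For an $\R[k]$-module $N$, let $\bar d=dx^\mu(\partial/\partial x^\mu+k_\mu)$. Denote its cohomology in $\Omega\otimes N$ by $H_x(N)$, and in $\Omega_0\otimes N$ by $H_0(N)$. On a tensor product, $k$ acts as the total momentum $k_1+\dots+k_m$. If $N$ is a complex, we use the total differential and the total degree. We write $F_i$ for the curvature $2$-form in the $i$th factor of $W^{\otimes m}$.

The following spaces belong to the free Maxwell theory and do not depend on $\g$.
\begin{itemize}
\item $\cS$ is the space of polynomial $2$-forms $f$ with $df=d{\star f}=0$. By lemma \ref{lfree} it labels the linear currents: it is $H^{n-1}_x(W)$, taken modulo $F$ if $n=3$.
\item $\cJ$ is the space $H_x^{n-1}(W^{\otimes2})$ of gauge invariant bilinear currents, taken modulo $F_1F_2$ if $n=5$. Its symmetric and antisymmetric parts are $\cJ^+$ and $\cJ^-$. For the Maxwell currents in $n=4$, see \cite{AP}.
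\item $\cK\subset\cJ^+$ consists of the currents $T_\xi$ dual to $T^{\mu\nu}\xi_\nu$, where
\[
T^{\mu\nu}=F_1^{\mu\rho}F_2{}^\nu{}_\rho+F_2^{\mu\rho}F_1{}^\nu{}_\rho-\tfrac12\eta^{\mu\nu}F_1^{\rho\sigma}F_{2\rho\sigma}
\]
and $\xi$ is a Killing vector, or a conformal Killing vector if $n=4$.
\item $\cV_m=H^n_x(W^{\otimes m})$ is the space of gauge invariant on-shell vertices.
\end{itemize}

For $J=\sum\alpha\,w_1\otimes\dots\otimes w_m$ with $\alpha\in\Omega$, put $\langle J,\theta\rangle=\sum\alpha\,\theta(\hat w_1,\dots,\hat w_m)$. The right hand side of \eqref{old} will be denoted by $\cP^p$. It vanishes for odd $p$, while $\cP^{2m}=H(\g,S^m\g^*)$ is represented by the $\langle F_1\cdots F_m,\theta\rangle$.

\begin{theorem}[Covariant Poincar\'e lemma with antifields]\label{t1}
For $0\leq p\leq n$, the space $\cP^p$ injects into $H^p(\ds,H(s,\cA))$. For $p<n$,
\[
H^p(\ds,H(s,\cA))\simeq\cP^p\oplus\cX^p,
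\]
where $\cX^p=0$ for $p\leq n-3$ and
\begin{align}
\cX^{n-2}&=\R{\star F}\otimes H(\g,\g^*),\\
\cX^{n-1}&=\big[\cS\otimes H(\g,\g^*)\big]\oplus\big[\cJ^-\otimes H(\g,\Lambda^2\g^*)\big]\nonumber\\
&\quad\oplus\big[\cK\otimes H(\g,S^2\g^*)\big]\oplus\big[(\cJ^+/\cK)\otimes\ker\kappa\big].\label{X}
\end{align}
Each tensor $J\otimes\theta$ is represented by $\langle J,\theta\rangle$.

For $p=n$, the filtration by homogeneity is separated. Its $m$th graded piece is
\begin{equation}\label{top}
\cV_m\otimes_{\mathfrak S_m}H(\g,\g^{*\otimes m}),
\end{equation}
divided for $m=3$ by $o(\cJ^+)\otimes\operatorname{im}\kappa$. The map $o:\cJ^+\to H^n_x(\Lambda^3W)$, defined in section \ref{sobs}, is independent of $\g$ and has kernel $\cK$.
\end{theorem}

The proof applies also when antifields and field equations are omitted. Then $\cM$ has no part in negative ghost number, and lemma \ref{lacy} holds with all $n_m=n$. One recovers \eqref{old} and the injectivity for $p=n$. One also obtains \eqref{top}, with off-shell vertices and no quotient.

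\subsection{Associated structure of $H(s|d,\cA)$}

Let $\cW$ be the Weil algebra $(\Lambda\g^*\otimes S\g^*,\gamma+\tau)$, divided by the ideal of terms of degree $>n/2$ in $F$. This finite dimensional complex describes the descent in the small algebra \cite{DTV}. Put
\[
\cU^q=\begin{cases}H^q(\g,\g^*),&n\neq4,\\ \ker\big(\tau:H^q(\g,\g^*)\to H^{q-1}(\g,S^2\g^*)\big),&n=4.\end{cases}
\]
Let $\cL$ be the quotient of $H^n(\ds,H(s,\cA))$ by $\cP^n$. If $n=4$, divide also by the classes $\langle F_1{\star F_2},\tau\theta\rangle$ with $\theta\in H(\g,\g^*)$. A subscript on $\cL$ or $\cX$ indicates the ghost number.

\begin{theorem}\label{t2}
For every ghost number $g$,
\[
H^{g,n}(s|d,\cA)\simeq H^{g+n}(\cW/\R)\oplus\cL_g\oplus\cU^{g+2}\oplus\cX^{n-1}_{g+1}.
\]
The first two summands are exactly the classes that have an antifield independent representative.
\end{theorem}

\begin{proof}
The algebraic Poincar\'e lemma states that $H^p(d,\cA/\R)=0$ for $p<n$. It gives $H^{g,n}(s|d)\simeq H^{g+n}(\tilde s,\cA/\R)$, see \cite{BBH00}. Filter by form degree. The second page of the spectral sequence is given by theorem \ref{t1}.

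By \eqref{defs}, the substitution $C\mapsto\tilde C$ is a filtered morphism $\cW\to(\cA,\tilde s)$. On the second page it is the inclusion of $\bigoplus_p\cP^p$, so on this summand the higher differentials are those of $\cW$. They vanish in form degrees $n-1$ and $n$ for reasons of degree. On $\cX^{n-2}$ only $d_2$ can act, and \eqref{defs} gives
\[
\tilde s\big(\theta(\Phi)|_{C\to\tilde C}\big)=F^a\frac{\partial}{\partial C^a}\theta(\star F)=\pm\langle F_1{\star F_2},\tau\theta\rangle .
\]

Suppose that $n\neq4$. The trace of $T^{\mu\nu}$ is then a non zero multiple of $F_1^{\rho\sigma}F_{2\rho\sigma}$. The right hand side is therefore a multiple of $\nabla\langle T_\xi,\tau\theta\rangle$ with $\xi^\mu=x^\mu$, and $d_2=0$ on $\cX^{n-2}$. For abelian $\g$, this use of the dilatation appears in \cite{BBHcur}.

Suppose that $n=4$. By \eqref{top} and lemma \ref{lfour} below, the right hand side vanishes modulo $\cP^4$ only if $[\tau\theta]=0$. Choose a complement of $\cP^4$ that contains $d_2\cX^2$.

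In both cases, the spectral sequence is the direct sum of that of $\cW$ and of one with limit $\cU\oplus\cX^{n-1}\oplus\cL$. This proves the formula. Without antifields, the same argument shows that $H^{g,n}(\gamma|d)$ is spanned by the classes of $\cW$ and by $\gamma$-closed $n$-forms. Conversely, $\cL$ has antifield independent representatives by lemma \ref{lred}.
\end{proof}

\subsection{Proof of theorem \ref{t1}}

\subsubsection{The free theory}

We shall often \emph{lower the degree in $x$}, as follows. Suppose that $a\in\Omega\otimes N$ has degree $r$ in $x$, and that $\bar da$ vanishes or has lower degree. The coefficients of the monomials of degree $r$ are then cocycles in $\Omega_0\otimes N$. If they are coboundaries, these terms can be removed by subtracting a coboundary from $a$. In particular, $H_0^i(N)=0$ has two consequences: $H^i_x(N)=0$, and every coboundary of degree $i+1$ has a primitive of no higher degree in $x$.

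We complexify whenever convenient. Consider $\cM$ over a local ring in which some component of $k$ is a unit. If $k^2$ is a unit, $\cM$ is contractible. Otherwise, choose $\bar k$ with $k\cdot\bar k=1$. The span of $k,\bar k$ is non degenerate. Its vectors orthogonal to $k$ are the multiples of $\cE(k)\bar k=k^2\bar k-k$, so together with $C$ and $C^*$ it gives a contractible summand. Hence $\cM$ is homotopy equivalent to
\begin{equation}\label{loc}
k^2:\{k,\bar k\}^\perp\longrightarrow\{k,\bar k\}^\perp
\end{equation}
in ghost numbers $-1$ and $0$.

\begin{lemma}\label{lacy}
Let $n_1=n-2$, $n_2=n-1$ and $n_m=n$ for $m\geq3$. Then
\[
H^i_0(\cM^{\otimes m})=H^i_x(\cM^{\otimes m})=0\qquad\text{for }i<n_m .
\]
The submodule of $H_0^{n-1}(\cM^{\otimes2})$ supported at $k_1=k_2=0$ vanishes for $n\geq4$ and has dimension at most one for $n=3$.
\end{lemma}

\begin{proof}
It suffices to treat $H_0$. The components of the total momentum form a regular sequence. Hence $H_0^{n+g}(\cM^{\otimes m})=H^g(L)$, where $L$ is the restriction of $\cM^{\otimes m}$ to $\sum k_i=0$. This is a complex of free modules over a polynomial ring in $n(m-1)$ variables. The case $m=1$ is immediate.

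We use the acyclicity lemma \cite{PS}: over a Noetherian local ring of depth $\geq l$, if a complex $0\to L_l\to\dots\to L_0$ of finite free modules has homology of finite length in positive degrees, then this homology vanishes.

Let $m\geq3$, and let $\mathfrak q$ be a minimal prime in the support of $\bigoplus_{g<0}H^g(L)$. At $\mathfrak q$ all momenta are null. Say that $a$ of them vanish and $b=m-a$ do not. By \eqref{loc}, $L_{\mathfrak q}$ is equivalent to a free complex in ghost numbers $\geq-(2a+b)$. The case $b=1$ is impossible, and the height of $\mathfrak q$ is at least
\[
n(m-1)\quad(b=0),\qquad na+1\quad(b=2),\qquad na+b\quad(b\geq3).
\]
For the last bound, note that a product of $b-1$ null cones is irreducible and that $(k_1+\dots+k_{b-1})^2$ does not vanish identically on it. Since $n,m\geq3$, each bound is at least $2a+b$. The acyclicity lemma, applied in ghost numbers $\leq0$, gives a contradiction.

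For $m=2$, argue in the same way with $\bigoplus_{g<-1}H^g(L)$ and ghost numbers $\leq-1$. For $b=0$ the length is $3$ and the height is $n$. For $b=2$ the length is $1$ and the height is at least $1$.

Finally, for $m=2$, $H^{-1}(L)$ lies in $Y=L^{-1}/s_0L^{-2}$, which now has a free resolution of length $3$. By the Auslander-Buchsbaum formula, $Y$ has positive depth at the origin if $n\geq4$. If $n=3$, local duality shows that its submodule supported at the origin has the length of $\operatorname{Ext}^3(Y,\C[k])$; see \cite{BH} for both results. This length is $1$, because $L^{-4}$ has rank one and the entries of $L^{-4}\to L^{-3}$ are the $\pm k_\mu$.
\end{proof}

\begin{lemma}\label{lfree}
\begin{enumerate}
\item[(a)] For $i<n$, the kernel of the natural map $H^i_0(W^{\otimes m})\to H^i_0(\cM^{\otimes m})$ is spanned by classes $\alpha F_1\cdots F_m$ with $\alpha\in\Omega_0$. The same holds for $H_x$, with $\alpha\in\R$.
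\item[(b)] If $2m\leq n$ and $(n,m)\neq(4,2)$, then $F_1\cdots F_m\neq0$ in $H_x(W^{\otimes m})$.
\item[(c)] Modulo $F$, the space $H_x^{n-2}(W)$ has basis $\star F$, and $H_x^{n-1}(W)\simeq\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin to $\cM$ an element $t$ of ghost number $2$, with $s_0C=t$ and $k_\mu t=0$. The resulting complex $\cM'$ is quasi-isomorphic to $W$, and $\cM'/\R t=\cM$. This defines the natural map. Since $(s_0+\bar d)(C+A)=t+F$, the class of $t$ is that of $-F$.

Filter $Z=\cM'^{\otimes m}/\R t^{\otimes m}$ by the number of factors $t$. The graded pieces are sums of copies of $\cM^{\otimes j}$, $1\leq j\leq m$, with degrees raised by $2(m-j)$. By lemma \ref{lacy}, those with $j<m$ have no cohomology below degree $n$. Thus $H^i(Z)$ injects into $H^i(\cM^{\otimes m})$ for $i<n$. The long exact sequence now gives (a). It also gives (b) whenever $2m-1<n_m$, which leaves only $(n,m)=(3,1)$.

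By integration by parts, $H_x(\R[k])$ is $\R[x]$, placed in degree $n$. Hence $H_x(\cM)$ is the cohomology of
\[
\R[x]\xrightarrow{\ \rm gradient\ }\R[x]^n\xrightarrow{\ \cE(\partial)\ }\R[x]^n\xrightarrow{\ \rm divergence\ }\R[x],
\]
starting in degree $n-2$. It is $\cS$ in degree $n-1$. In degree $n-2$ it is generated by the $n$-form $C^*$, which by \eqref{defs} is cohomologous to $\pm{\star F}$. This class comes from $W$, so the connecting map $H^1_x(\cM)\to\R t$ vanishes even for $n=3$. This proves (c) and the rest of (b).
\end{proof}

\subsubsection{Bilinear currents}

We identify $(n-1)$-forms $J$ with vectors $J^\mu$. Elements of $W$ can be evaluated on complex plane waves $A_\mu=e_\mu\exp(k\cdot x)$ with $k^2=k\cdot e=0$.

\begin{lemma}\label{lcharge}
Let $J\in\Omega_0^{n-1}\otimes W^{\otimes2}$ be a cocycle. On plane waves with $k\neq0$ it takes the form
\[
J^\mu(k,e;-k,e')=k^\mu c_J(k;e,e').
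\]
If $c_J=0$, then $J$ is cohomologous to $\alpha F_1F_2$ with $\alpha\in\Omega_0^{n-5}$ for $n\geq5$, to zero for $n=4$, and to a multiple of ${\star F_1}\,{\star F_2}$ for $n=3$.
\end{lemma}

\begin{proof}
By \eqref{loc}, away from the origin $W$ is locally free over $\cO=\C[k]/(k^2)$, and plane waves give all linear forms on its fibres. The module $H_0^{n-1}(\cO\otimes\cO)=\operatorname{Tor}_1(\cO,\cO)\simeq\cO$ is generated by $k_1^\mu-k_2^\mu$, whose value at $k_1=-k_2=k$ is $2k^\mu$. Coboundaries vanish at zero total momentum. This gives the formula.

Since $\cO$ is reduced, $c_J=0$ means that the class of $J$ is supported at the origin. Now apply lemmas \ref{lacy} and \ref{lfree}(a). For $n=3$, the cocycle ${\star F_1}\,{\star F_2}$ has $c_J=0$. It is not exact, since it contains no derivative of a curvature, so it spans the exceptional submodule.
\end{proof}

\begin{lemma}\label{lfour}
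For $n=4$, the classes $F_1F_2$ and $F_1{\star F_2}$ are linearly independent in $\cV_2$.
\end{lemma}

\begin{proof}
Over $\C$, $W$ is the sum of its self-dual and anti-self-dual parts $W_\pm$. By symmetry, it suffices to exclude $F_{1+}F_{2+}=\bar dJ$ with $J\in\Omega^3\otimes W_+^{\otimes2}$. By complete reducibility, we may take $J$ Lorentz invariant, of weight $0$, and of minimal degree $r$ in $x$. The weight forces $r\geq1$. Hence the top part $\sum x^IJ_I$ of $J$ has cocycles as coefficients.

Let $k\wedge e$ be a self-dual plane wave, and put $\sigma(x)=\sum x^Ic_{J_I}(k;e,e)$. This polynomial is invariant under the null rotations that fix $k$. Under a rotation by $\phi$ of the transverse plane it is multiplied by $e^{\pm2i\phi}$. Every $x$ with $k\cdot x\neq0$ is carried by a null rotation to a point fixed by these rotations. Therefore $\sigma=0$.

By lemma \ref{lcharge}, the $J_I$ are exact. The top part can then be removed by an invariant coboundary, which contradicts minimality.
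\end{proof}

\subsubsection{The cubic obstruction}\label{sobs}

Let $J\in\Omega^{n-1}\otimes W^{\otimes2}$ be a symmetric cocycle, and let $\theta$ be a symmetric cocycle. By \eqref{nabla}, $\nabla\langle J,\theta\rangle$ starts with a cubic term $\langle J',\kappa\theta\rangle$. Here $J'$ is linear in $J$ and independent of $\g$ and $\theta$. Define $o(J)$ to be the totally antisymmetric part of $J'$. By lemma \ref{lbr},
\begin{equation}\label{d1}
\ds\langle J,\theta\rangle=\langle o(J),\kappa\theta\rangle+\text{terms of homogeneity}\geq4 .
\end{equation}
The map $o$ preserves the weight and commutes with $\partial/\partial x^\mu$. It sends coboundaries to coboundaries. To see this, use $(\ds)^2=0$ for $so(3)$ and its Killing form, for which $\kappa\theta\neq0$.

\begin{lemma}\label{lobs}
The map $o$ is well defined on $\cJ^+$, and its kernel is $\cK$. The map $\xi\mapsto T_\xi\in\cK$ is injective.
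\end{lemma}

\begin{proof}
The equations $\nabla F=\nabla{\star F}=0$ give $\nabla\langle F_1F_2,\theta\rangle=0$. They also give $\nabla\langle T_\xi,\theta\rangle=0$ for $T_\xi\in\cK$, by the usual computation. So $o$ is defined on $\cJ^+$ and vanishes on $\cK$.

For the converse, we first treat $x$-independent symmetric cocycles $J$ with a total of $\ell$ derivatives on the curvatures.

\medskip\noindent\emph{Step 1: if $\ell=0$, then $J=T_\xi+\alpha F_1F_2$ with constant $\xi$ and $\alpha$.}
Here $c_J$ is symmetric in $e,e'$. Suppose that $e$ is null and not parallel to $k$. Exchanging the roles of $k$ and $e$ shows that $J^\mu(k\wedge e,k\wedge e)$ is proportional to both vectors, so it vanishes. Hence $c_J=\lambda(k)\,e\cdot e'$. For $n=3$ this is automatic, since $k^\perp/k$ is a line.

The function $\lambda$ is regular and homogeneous of degree one on the punctured null cone. The cone is normal, so $\lambda$ is linear. Since $c_{T_\xi}=-2(\xi\cdot k)\,e\cdot e'$, lemma \ref{lcharge} applies to $J-T_\xi$ for a suitable $\xi$. The claim follows, because there are no coboundaries with $\ell=0$ and ${\star F_1}\,{\star F_2}$ is antisymmetric for $n=3$.

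\medskip\noindent\emph{Step 2: if $\ell\geq1$ and $o(J)$ is exact, then $J$ is exact in $\Omega_0\otimes W^{\otimes2}$.}
Lemmas \ref{lacy} and \ref{lfree}(a) give $H_0^{n-1}(\Lambda^3W)=0$. So $o(J)=\bar dJ_3$ with $J_3$ independent of $x$. Take $\g=so(3)$ with Killing form $\theta$, and put
\[
\hat J=\langle J,\theta\rangle-\langle J_3,\kappa\theta\rangle .
\]
Then $s\hat J=0$, and $\pi d\hat J$ is at least quartic. The difference $d\hat J-\pi d\hat J$ is $s$-exact by the homotopy for the pairs $u,su$. This homotopy preserves weight, $x$-independence and $so(3)$ invariance. Setting the antifields to zero gives
\begin{equation}\label{noether}
\partial_\mu\hat J^\mu=\sum_I\theta\big(Q^{I\nu},\partial_ID^\mu F_{\mu\nu}\big)+O(A^4),
\end{equation}
where $I$ runs over multi-indices. The $Q^I$ are equivariant. They therefore have no constant term, and their linear terms act trivially on the Lie algebra index.

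On arbitrary off-shell plane waves, the quadratic part of \eqref{noether} reads
\[
(k+k')\cdot J(k,e;k',e')=\cE(k)e\cdot B(k',k)e'+\cE(k')e'\cdot B(k,k')e .
\]
The matrix $B$ is a homogeneous polynomial of degree $\ell+1\geq2$. Up to normalization, $B(k)=B(k,-k)$ is the symbol of the linear part of $Q=\sum(-\partial)_IQ^I$. Setting $k'=-k$ shows that $B(k)$ preserves the kernel of $\cE(k)$. Expanding to first order in $k+k'$, and using the symmetry of $J$, gives on shell
\begin{equation}\label{cB}
c_J(k;e,e')=-2e'\cdot B(k)e=2e\cdot B(-k)e' .
\end{equation}

By \eqref{noether}, $\theta(Q^\nu,D^\mu F_{\mu\nu})$ is a divergence up to quartic terms. Evaluate its cubic part on three on-shell plane waves with $k_1+k_2+k_3=0$, directed along an orthogonal basis of $so(3)$. The divergence and the quadratic part of $Q$ drop out. What remains is
\begin{equation}\label{ward}
V(B(k_1)e_1,e_2,e_3)+V(e_1,B(k_2)e_2,e_3)+V(e_1,e_2,B(k_3)e_3)=0,
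\end{equation}
where $V$ is the cubic Yang-Mills vertex. On transverse polarizations it is, up to a constant,
\[
V=(e_1\cdot e_2)(k_1\cdot e_3)+(e_2\cdot e_3)(k_2\cdot e_1)+(e_3\cdot e_1)(k_3\cdot e_2).
\]
This derivation is algebraic, so it remains valid over $\C[\epsilon]/(\epsilon^2)$.

Fix a null $k\neq0$ and $e,e'\perp k$. Choose $q,y$ with $q\cdot k=q\cdot y=0$ and $y\cdot k=1$. Define the Lorentz generator $\omega v=q(y\cdot v)-y(q\cdot v)$, and put $\Gamma=1+\epsilon\omega$. The data
\[
k_1=\Gamma k=k+\epsilon q,\qquad k_2=-k,\qquad k_3=-\epsilon q,\qquad e_3=y
\]
are on shell even if $q$ is not null. For $f_1\perp k_1$ and $f_2\perp k_2$ one finds
\[
V(f_1,f_2,y)=f_1\cdot f_2+\epsilon\big[(q\cdot f_1)(y\cdot f_2)-(y\cdot f_1)(q\cdot f_2)\big]=f_1\cdot\Gamma f_2 .
\]
Moreover $B(k_3)=0$, since $B$ has degree at least two. With $e_1=\Gamma e$ and $e_2=e'$, equations \eqref{ward} and \eqref{cB} give
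\[
\Gamma e'\cdot B(\Gamma k)\Gamma e=e'\cdot B(k)e .
\]
Thus the derivative of the polynomial $e'\cdot B(k)e$ along $\omega=q\wedge y$ vanishes at $(k,e,e')$.

Take a null $\bar k$ with $k\cdot\bar k=1$ and a unit vector $z\perp k,\bar k$. The choice $q=z+\lambda k$, $y=\bar k-\lambda z$ is admissible for every number $\lambda$. The coefficient of $\lambda$ in $q\wedge y$ is the boost $k\wedge\bar k$, which rescales $k$ and fixes all $e,e'\perp k,\bar k$. For such polarizations, Euler's relation gives $(\ell+1)\,e'\cdot B(k)e=0$. They represent all of $k^\perp/k$, so $c_J=0$. The exceptional classes of lemma \ref{lcharge} have $\ell=0$, hence $J$ is exact.

\medskip\noindent\emph{Step 3: dependence on $x$.}
Let $J$ represent a class of definite weight in $\ker o$, with minimal degree $r$ in $x$. Its top coefficients are $r$-fold $x$-derivatives of $J$, so their images under $o$ are exact. By step 2 and minimality, they have $\ell=0$. Terms of lower degree in $x$ would have fewer derivatives, so there are none. By step 1, $J=T_{\xi(x)}+\alpha(x)F_1F_2$.

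Evaluate $\bar dJ=0$ on $F_1=F_2=a\wedge b$, with $a,b$ orthonormal. With $h_{\mu\nu}=\partial_{(\mu}\xi_{\nu)}$, this gives
\[
h(a,a)+h(b,b)=\tfrac12\operatorname{tr}h .
\]
Since $n\geq3$, it follows that $h=\lambda\eta$ with $(n-4)\lambda=0$. So $T_\xi\in\cK$, and then $d\alpha=0$. The term $\alpha F_1F_2$ is therefore zero in $\cJ$.

Finally, suppose that $T_\xi$ is zero in $\cJ$, with $\xi$ homogeneous. The space $H_0^{n-2}(W^{\otimes2})$ is spanned by multiples of $F_1F_2$. Lowering the degree in $x$ therefore reduces a primitive to the form $\beta(x)F_1F_2$. Evaluation on $F_1=F_2=k\wedge e$ gives $\xi=0$.
\end{proof}

\subsubsection{Core of the proof}

Fix representatives for bases of the free spaces in \eqref{X}, using the $T_\xi$ for $\cK$. We call the resulting elements of $\cP^p\oplus\cX^p$, $p<n$, \emph{listed}.

The listed elements are $\ds$-closed. For $\cP^p$, $\cX^{n-2}$ and the summand with $\cK$, this follows from $\nabla F=\nabla{\star F}=0$. For a linear current $J$, \eqref{nabla} expresses $\nabla\langle J,\theta\rangle$ as a sum of terms $\alpha\,\theta([X,Y])$, where $\alpha\in\Omega$ and $X,Y$ are Lie polynomials in the $\hat w$. For a bilinear current it is a sum of terms $\alpha\,\theta([X,Y],Z)$. All these terms are $\gamma$-exact, by lemma \ref{lbr} or because $\theta\in\ker\kappa$. This holds in all homogeneities at once.

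The part of $\ds$ that preserves the homogeneity is $\bar d$. Taking coinvariants of a finite group is exact, so its cohomology in homogeneity $m$ is
\begin{equation}\label{E1}
H_x(W^{\otimes m})\otimes_{\mathfrak S_m}H(\g,\g^{*\otimes m}).
\end{equation}
By lemmas \ref{lacy} and \ref{lfree}, in form degrees $p<n$ the listed elements are independent in \eqref{E1}. They span it, except in $\cJ^+\otimes H(\g,S^2\g^*)$. There, by lemma \ref{lobs}, they span exactly
\[
\cK\otimes H(\g,S^2\g^*)+\cJ^+\otimes\ker\kappa=\ker(o\otimes\kappa).
\]

Let $a\in H(s,\cA)$ have form degree $p<n$ and lowest component $a_m$, with $\bar da_m=0$. By the above and \eqref{d1}, one of two cases occurs.
\begin{enumerate}
\item[(A)] Subtracting from $a$ a listed element and some $\ds b_m$ raises its lowest homogeneity.
\item[(B)] One has $(p,m)=(n-1,2)$, and $\ds a$ starts in homogeneity $3$ with a non zero class in $o(\cJ^+)\otimes\operatorname{im}\kappa$.
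\end{enumerate}
If $\ds a=0$, only (A) occurs. Iteration expresses $a$ as a listed element plus a coboundary. Termination is proved in the next subsection.

Next, let $\ds a$ start in homogeneity $m'$. As long as $a$ starts below $m'$, its lowest component is $\bar d$-closed. Applying (A) does not change $\ds a$. After finitely many steps, either $a$ starts in homogeneity $m'$ or (B) occurs. Thus the leading term of a coboundary vanishes in \eqref{E1}, unless it is an $n$-form with class in $o(\cJ^+)\otimes\operatorname{im}\kappa$. By \eqref{d1}, all classes of this last kind occur.

This proves the independence of the listed elements and the description \eqref{top}. The injectivity on $\cP^n$ follows from \eqref{top} and lemmas \ref{lfree}(b) and \ref{lfour}. For $n=6$, note that $F_1F_2F_3$ is symmetric, while the image of $o$ is antisymmetric.

\subsubsection{Convergence in the space of polynomials}

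We may work in a fixed weight. Finitely many steps (A) bring a cocycle to homogeneity $m>n$. There $H_0^i(W^{\otimes m})=0$ for all $i<n$. No listed element occurs, and $b_m$ can be chosen of no higher degree in $x$ than $a_m$. Since $\ds$ does not raise the degree in $x$, this degree stays bounded. Each $\hat w$ has weight at least $2$, so the homogeneity is bounded as well, and the iteration stops.

The same argument applies to a class of form degree $n$ that lies in every term of the filtration. Indeed, by \eqref{top} its successive leading terms in homogeneity $m>n$ are $\bar d$-exact. Such a class is therefore zero. This completes the proof of theorem \ref{t1}.

\subsubsection{The case of Lie superalgebras}

Lemmas \ref{lacy}--\ref{lobs} are statements about $\cM$, $W$ and the universal map $o$. The remaining steps use only multilinear identities for the bracket and the action of $\mathfrak S_m$. With the Koszul sign rule, theorems \ref{t1} and \ref{t2} therefore hold for finite dimensional Lie superalgebras. In that case $\cW$ is finite dimensional in each degree.

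\section{Matter fields and higher order interactions}\label{smatter}

Assume now that $\g$ has a non degenerate invariant metric. Add finitely many multiplets $\psi_i$ of real scalar or Dirac fields, each with a scalar mass. They take values in finite dimensional representations $V_i$ with a non degenerate invariant symmetric, respectively Hermitian, form.

The Lagrangian is the minimally coupled one, plus any $\g$-invariant formal series of order at least three in $F$, the $\psi_i$ and their covariant derivatives. Let $s$ be its BRST differential, acting on the algebra $\hat\cA$ of formal power series in the fields and antifields.

The representations give equivariant maps $\mu_i:V_i\otimes V_i^*\to\g^*\simeq\g$, complexified when $V_i$ is complex. These induce
\[
\mu^*:H(\g,\g^*)\longrightarrow\bigoplus_iH(\g,V_i^*\otimes V_i).
\]

\begin{theorem}
For $p\leq n-3$ one has $H^p(\ds,H(s,\hat\cA))\simeq\cP^p$, and
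\[
H^{n-2}(\ds,H(s,\hat\cA))\simeq\cP^{n-2}\oplus\ker\mu^* .
\]
\end{theorem}

\begin{proof}
The change of variables of lemma \ref{lred} is invertible in formal power series. It now gives additional generators $W_i\otimes V_i^*$, and their conjugates for Dirac fields. Here $W_i$ is the cokernel of the Klein-Gordon or Dirac operator, and has a free resolution of length one. The tensor product of a free $\R[k]$-module with any module is free for the total momentum. Hence $H_x^p(W_i\otimes N)=0$ for $p\leq n-2$ and every module $N$. In these form degrees, \eqref{E1} is thus unchanged. The elements of $\cP^p$ are still cocycles.

Varying $A$ in the curvatures and in the covariant derivatives, and integrating by parts, brings its field equation to the form
\[
D{\star G}+\sum\alpha\,[X,Y]+\sum_i\sum\alpha\,\mu_i(X,Y)=0 .
\]
Here $\alpha\in\Omega_0^{n-1}$, the expressions $G,X,Y$ are covariant, and $G-F$ is at least quadratic. By lemma \ref{lbr}, $\theta(\star G)$ is $\ds$-closed if $\mu^*\theta=0$.

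Otherwise, $\ds\theta(\star G)$ starts in homogeneity two with $\sum_ij_i\otimes\mu_i^*\theta$, where $j_i$ is the free bilinear Klein-Gordon or Dirac current. Each $j_i$ is non zero in $H_x^{n-1}$, because its charge does not vanish identically on solutions with compactly supported Cauchy data. So $\theta(\star F)$ is then not the leading term of a cocycle.

The recursions in the core of the proof of theorem \ref{t1} now give the result. They converge as formal power series.
\end{proof}

\section{Applications to pure Yang-Mills theory}\label{sapp}

\subsection{Conservation laws}

The space $H^{-1,n}(s|d)$ is that of conserved currents modulo trivial ones \cite{BBH00}. Put $\mathfrak a=\g/[\g,\g]$.

\begin{corollary}
For every $\g$ and every $n\geq3$, the polynomial conservation laws are given by
\begin{align*}
H^{-1,n}(s|d)\simeq{}&\cU^1\oplus\big[\cK\otimes(S^2\g^*)^{\g}\big]\oplus\big[\cS\otimes\mathfrak a^*\big]\\
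&\oplus\big[\cJ^-\otimes\Lambda^2\mathfrak a^*\big]\oplus\big[(\cJ^+/\cK)\otimes S^2\mathfrak a^*\big].
\end{align*}
If $\g$ is semisimple, then $\cU=0$ and $\cX^{n-1}=\cK\otimes(S^2\g^*)^{\g}\otimes H(\g)$.
\end{corollary}

\begin{proof}
The full Weil algebra is acyclic, and the truncation affects only degrees $>n$. So $H^{n-1}(\cW/\R)=0$. Also $\cL_{-1}=0$. In ghost number $0$ there are no Lie algebra coboundaries, so $\kappa\theta$ is exact if and only if $\theta$ factors through $\mathfrak a$. The formula follows from theorem \ref{t2} and lemma \ref{lbr}. For semisimple $\g$, use $\mathfrak a=0$ and $H(\g,V)=H(\g)\otimes V^{\g}$.
\end{proof}

All higher currents thus come from the abelian quotient of $\g$. For semisimple $\g$, the currents that enter the classification of \cite{BBH95,BBH00} are only those built from energy-momentum tensors, in every dimension $n\geq3$.

\subsection{The case $\g=iso(3)$ or $iso(2,1)$}

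Let $c$ be the translation ghost. Let $u$ and $v$ be the rotation and translation parts of the argument of a cochain. By the theorem of Hochschild and Serre \cite{HSe}, $H(\g,V)$ is the product of two factors. One is the cohomology of the rotation algebra, which lies in degrees $0$ and $3$. The other is the cohomology of $(c\times u)\cdot\partial/\partial v$ on rotation invariants.

The symmetric powers of $\g^*$ are treated in \cite[section 5.3]{BBS}. According to that computation, $H^q(\g,\g^*)$ is one dimensional for $q=1,2,4,5$ and zero otherwise. The generators for $q=1,2$ are $c\cdot u$ and $(c\times c)\cdot v$. The space $H^q(\g,S^2\g^*)$ vanishes unless $q=0,3,6$.

For $\Lambda^2\g^*$, take $u$ and $v$ anticommuting. There are eight invariants. Up to non zero factors, the differential pairs them as
\begin{align*}
u\cdot v&\mapsto c\cdot(u\times u),& c\cdot(u\times v)&\mapsto(c\cdot u)^2,\\
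c\cdot(v\times v)&\mapsto(c\cdot u)(c\cdot v),&(c\cdot v)^2&\mapsto c^1c^2c^3\,u\cdot v .
\end{align*}
Hence $H(\g,\Lambda^2\g^*)=0$.

By theorem \ref{t2}, for every $n\geq3$ the quotient of $H^{g,n}(s|d)$ by the antifield independent classes is
\[
\R\oplus\cS\quad\text{for }g=0,\qquad\qquad\cS\quad\text{for }g=1 .
\]
The summand $\R$ is the deformation $[P_a,P_b]=\lambda\epsilon_{abc}J^c$ of the gauge algebra. For semisimple algebras both quotients vanish \cite{BBH95}. That property therefore does not extend to perfect Lie algebras with an invariant metric.

\begin{thebibliography}{99}
\bibitem{BBH95} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in the antifield formalism: II. Application to Yang-Mills theory}, hep-th/9405194.
\bibitem{BBH00} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rept. 338 (2000) 439, hep-th/0002245.
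\bibitem{BB} G.~Barnich and N.~Boulanger, \emph{A note on local BRST cohomology of Yang-Mills type theories with free abelian factors}, arXiv:1802.03619.
\bibitem{Torre} C.~G.~Torre, \emph{Natural symmetries of the Yang-Mills equations}, hep-th/9407129.
\bibitem{Poh} J.~Pohjanpelto, \emph{Classification of generalized symmetries of the Yang-Mills fields with a semi-simple structure group}, math-ph/0109021.
\bibitem{Anco} S.~C.~Anco, \emph{Conservation laws of scaling-invariant field equations}, math-ph/0303066.
\bibitem{Tse} A.~A.~Tseytlin, \emph{On gauge theories for non-semisimple groups}, hep-th/9505129.
\bibitem{BBS} A.~Barkallil, G.~Barnich and C.~Schomblond, \emph{Results on the Wess-Zumino consistency condition for arbitrary Lie algebras}, math-ph/0205047.
\bibitem{BDK} F.~Brandt, N.~Dragon and M.~Kreuzer, Nucl. Phys. B332 (1990) 224.
\bibitem{DHTV} M.~Dubois-Violette, M.~Henneaux, M.~Talon and C.~M.~Viallet, Phys. Lett. B289 (1992) 361.
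\bibitem{Mov} M.~Movshev, \emph{On deformations of Yang-Mills algebras}, hep-th/0509119.
\bibitem{HS} E.~Herscovich and A.~Solotar, \emph{Hochschild and cyclic homology of Yang-Mills algebras}, arXiv:0906.2576.
\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973) 47.
\bibitem{Wei} S.~Weinberg, Phys. Rev. 135 (1964) B1049.
\bibitem{CM} S.~Coleman and J.~Mandula, Phys. Rev. 159 (1967) 1251.
\bibitem{AP} S.~C.~Anco and J.~Pohjanpelto, \emph{Classification of local conservation laws of Maxwell's equations}, math-ph/0108017.
\bibitem{DTV} M.~Dubois-Violette, M.~Talon and C.~M.~Viallet, Commun. Math. Phys. 102 (1985) 105.
\bibitem{BBHcur} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Conserved currents and gauge invariance in Yang-Mills theory}, hep-th/9411202.
\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, 1993.
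\bibitem{HSe} G.~Hochschild and J.-P.~Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. 57 (1953) 591.
\end{thebibliography}

\end{document}
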